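# Recognizing Confluent Graphs Is in NP

Claude

*Autonomous unpublished manuscript*

**Abstract.** A confluent drawing represents a graph by a crossing-free system of tracks. Two vertices are adjacent exactly when a smooth curve without self-intersections joins them. Dickerson et al. [4] introduced these drawings in 2003 and left the complexity of recognition open. Hui et al. [11] proved membership in NP for *strongly* confluent graphs, where the curves may intersect themselves, but obtained no such result for the original notion. To our knowledge, the original problem was not even known to be decidable.

We first show that the two notions define different classes of graphs. We then prove that every confluent graph with $n$ vertices and $m$ edges has a confluent drawing with $O(n^2m^6)$ switches. Recognition is therefore in NP, and it is fixed-parameter tractable in the vertex cover number. The difficulty is that pieces of two simple curves need not combine into a simple curve, which defeats the usual rerouting arguments. We overcome it by normalizing solutions, as Fink et al. [9] do for monotone clustered level planarity.

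## 1 Introduction

A non-planar graph can often be drawn without crossings if its edges may merge and split like railway lines. A complete bipartite graph, for example, needs only one line that fans out at both ends. Confluent drawings make this idea precise. They bundle edges while still determining the graph exactly.

**Confluent Drawings.** We use the train-track formalization of Hui, Pelsmajer, Schaefer and Štefankovič [11]. A drawing consists of the vertices of a graph $G$, finitely many further points called *switches*, and finitely many internally disjoint smooth arcs between these points, called *branches*. The branches at a switch have a common tangent, so they fall into two *sides*.

A *route* is a smooth curve in the drawing that joins two distinct vertices and meets no vertex in between. At each switch, it arrives on one side and leaves on the other. A route is *simple* if it does not intersect itself. The drawing is *confluent* if the pairs joined by simple routes are exactly the edges of $G$. The problem Confluency asks whether a given graph has such a drawing.

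Dickerson, Eppstein, Goodrich and Meng [4] showed that interval graphs and cographs, among others, are confluent. They also gave non-confluent examples and a heuristic for finding drawings.

The definition places no limit on the number of switches, so it suggests no decision procedure. This is a real obstacle for problems of this kind. String graphs may need exponentially many crossings [14], and satisfiability of connectedness constraints on polygons in the plane is undecidable [12].

**Strong and Strict Confluency.** Algorithmic results have been obtained by changing the definition. A graph is *strongly confluent* if it has a drawing in which the pairs joined by arbitrary routes are exactly its edges. Every such graph is confluent (see also Lemma 10). Hui et al. [11] bounded the number of switches for these graphs by a polynomial, which puts their recognition in NP. They left the corresponding question for confluent graphs open.

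In a *strict* confluent drawing, each edge has a unique route. Eppstein et al. [8] showed that deciding whether such a drawing exists is NP-complete; see [10] for further results. Drawings whose tracks form a tree are also well understood [7, 11]. We know of no computable bound on the number of switches in the original model.

**Solution Normalization.** Fink, Pfretzschner, Rutter and Sieper [9] recently studied a level-planar connectivity problem in which adding or removing a vertex can change the answer in either direction. They leave the instance alone and shrink a hypothetical *solution*. They single out a small core and shortcut everything outside it. The outcome is described by an abstract *blueprint*, which is then realized.

Confluency poses a similar difficulty. Deleting a branch can destroy an edge, and merging or doubling branches can create one. Moreover, every switch may be passed only once, so replacing part of one route by part of another is generally not allowed. Like [9], we shrink a solution, and we borrow that paper's terminology. Our core consists of a small set of switches at which the restriction to a single passage has to be enforced.

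**Contributions and Structure.** In Section 3 we construct a confluent graph that is not strongly confluent. The result of Hui et al. therefore does not apply to all confluent graphs.

In Section 4 we prove that $O(n^2m^6)$ switches always suffice and that Confluency is in NP. We first normalize a solution so that all its non-edges are enforced by at most $nm$ switches. This is the main new step, and it uses Edmonds's blossom shrinking [5]. All other switches can then be replaced by junctions of unlimited capacity. This gives a blueprint in which rerouting is safe. We shrink the blueprint and turn it back into a drawing. With an empty core, this second part yields a polynomial bound for strongly confluent graphs, as in [11].

We also obtain membership in NP for outerconfluent graphs and fixed-parameter tractability in the vertex cover number. We do not determine whether Confluency is NP-hard.

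## 2 Preliminaries

Throughout, $G=(V,E)$ is a simple graph with $n$ vertices and $m\ge 1$ edges. We reserve the word *vertex* for elements of $V$ and speak of *nodes* in auxiliary graphs.

Pull each switch of a drawing apart into two nodes, one per side, and join them by an edge. This gives the following combinatorial description.

A *track* is a plane multigraph $N$ with $V\subseteq V(N)$, together with a matching $M$ that covers exactly the nodes outside $V$. The edges in $M$ are the *switches*, and the other edges are the *branches*. A *route* is an $M$-alternating walk between two distinct vertices that has no vertex in its interior. It is *simple* if it is a path, or equivalently, if it uses each switch at most once.

Conversely, contracting the switches of a track and smoothing its branches gives a drawing with the same routes. A track is a *solution* for $G$ if the pairs joined by simple routes are exactly the edges of $G$. Thus $G$ is confluent if and only if it has a solution. Loops lie on no simple route, so we assume that solutions have none.

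We need two classical results. The first is a special case of the Gallai–Edmonds structure theorem.

**Proposition 1** ([15, Theorem 3.2.1]). *Let $H$ be a loopless multigraph, and let $M$ be a matching that covers all nodes except a node $u$. Let $D$ be the set of nodes that can be reached from $u$ by an $M$-alternating path of even length, including $u$ itself. Let $A$ be the set of nodes outside $D$ that have a neighbor in $D$. Then:*

1. *Each component $X$ of $H[D]$ has exactly one node that is not matched within $X$, called its* base. *The component containing $u$ has base $u$.*
2. *$M$ matches the nodes of $A$ bijectively to the bases of the components that do not contain $u$.*
3. *Every node of a component $X$ can be reached from the base of $X$ by an $M$-alternating path of even length inside $X$.*

Part 3 is the usual consequence of $X$ being factor-critical. The second result is a weak form of the Hanani–Tutte theorem.

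**Proposition 2** ([2, 16]). *If a graph can be drawn in the plane so that any two edges without a common endpoint are disjoint, then it is planar.*

## 3 Confluency Is Weaker Than Strong Confluency

The following example also shows the kind of switch that will form our core.

**Theorem 3.** *There is a confluent graph that is not strongly confluent.*

*Proof.* Take a wheel with center $o$ and rim vertices $u,v,y,w,z,x$ in this cyclic order. Replace each of its edges by a path of length 4, and call the resulting edges *frame edges*. Obtain $G_0$ by adding the edges $xy$, $xz$, $yw$ and all eight edges between $\{u,v\}$ and $\{x,y,z,w\}$. No frame edge lies on a 4-cycle. The pairs $uv$, $zw$, $xw$ and $yz$ are not edges.

*$G_0$ is confluent.* Draw the subdivided wheel with one branch per edge. Inside the face bounded by the rim, place three switches $\sigma,s,t$ with the following branches.

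| switch | one side leads to | the other side leads to |
|---|---|---|
| $\sigma$ | $u,\ v$ | $s,\ t$ |
| $s$ | $x,\ \sigma$ | $t,\ z$ |
| $t$ | $y,\ \sigma$ | $s,\ w$ |

To see that this is planar, put $x,s,t,y$ on a horizontal line in this order. Put $z$ below $s$ and $w$ below $t$. Put $\sigma$ above $s$ and $t$, and put $u,v$ above $\sigma$.

The simple routes through these switches join $z$ to $x,u,v$; they join $w$ to $y,u,v$; and they join $x$ and $y$ to each other and to $u,v$. Every route from $u$ to $v$ passes $\sigma$ twice. So the drawing is confluent.

*$G_0$ is not strongly confluent.* Suppose that in some track the pairs joined by arbitrary routes are exactly the edges of $G_0$. Choose a route $R_e$ for each edge $e$.

If $e$ and $f$ have no common endpoint and $R_e$ meets $R_f$, then the two routes share a switch. Exchanging their tails at this switch shows that $e$ and $f$ lie on a common 4-cycle. Hence the route of a frame edge is disjoint from the route of every edge with which it shares no endpoint.

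The frame edges together with $xy$ and $uz$ contain a subdivision of $K_5$ with branch vertices $o,u,y,z,x$. By Proposition 2, $R_{xy}$ meets $R_{uz}$, say in a switch $s'$. In the same way, $R_{xy}$ meets $R_{vw}$ in a switch $t'$.

Direct $R_{xy}$ from $x$ to $y$, and fix one passage of each route through its shared switch. Since $yz$ is not an edge, $R_{uz}$ passes $s'$ in the same direction as $R_{xy}$ when it is directed from $u$ to $z$. Since $xw$ is not an edge, $R_{vw}$ passes $t'$ in the same direction as $R_{xy}$ when it is directed from $w$ to $v$.

If $R_{xy}$ passes $s'$ no later than $t'$, there is a route from $u$ through $s'$ and $t'$ to $v$. Otherwise, there is a route from $w$ through $t'$ and $s'$ to $z$. Neither $uv$ nor $wz$ is an edge, a contradiction. ∎

## 4 Confluency Is in NP

In the drawing of Theorem 3, it matters that $\sigma$ can be passed only once. We show that every confluent graph has a solution with few switches of this kind. All other switches may then be passed any number of times, which lets us compress the solution.

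**Notation.** Let $(N,M)$ be a solution for $G$ and let $u\in V$. Delete all vertices other than $u$ from $N$. The matching $M$ covers all remaining nodes except $u$, so Proposition 1 applies. We write $D_u$ and $A_u$ for the resulting sets. By a *component of $D_u$* we mean a component of $N[D_u]$.

A simple route from $u$ consists of an alternating path of even length followed by one branch. Hence, for every vertex $v\ne u$,

$$uv\in E \iff v \text{ has a neighbor in } D_u. \tag{1}$$

**The Core.** A *blossom of $u$* is a component of $D_u$ that has more than one node and does not contain $u$. Its *stem* is the switch at its base. By Proposition 1, the stem is the only switch with exactly one end in the blossom. The *core* of the solution is the set of the stems of all blossoms of all vertices. We call the solution *tidy* if every vertex has at most $m$ blossoms.

### 4.1 Tidy Solutions

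We first show that the core alone enforces all non-edges.

**Lemma 4.** *Let $(N,M)$ be a solution for $G$. If a route from $u$ to $v$ uses every switch of the core at most once, then $uv\in E$.*

*Proof.* We show by induction along the route that each of its branches starts in $D_u$. Applied to the last branch, this gives $uv\in E$ by (1).

The first branch starts at $u\in D_u$. Suppose that all branches up to and including $xy$ start in $D_u$, and that $y$ is not the end of the route. Then $y\in A_u\cup D_u$ and $y\ne u$. The route continues along the switch $yy'$, and we must show that $y'\in D_u$.

If $y\in A_u$, this follows from Proposition 1(2). Otherwise, $x$ and $y$ are distinct nodes of the same component $X$ of $D_u$. If $y$ is not the base of $X$, then $y'\in X$.

It remains to exclude that $y$ is the base. In that case $X$ is a blossom of $u$ with stem $yy'$. The route started outside $X$. It did not enter $X$ along a branch, because its branches so far start in $D_u$ and distinct components are not adjacent. So it entered along the stem, and it now uses the stem a second time. This contradicts the assumption. ∎

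In general the core can be large. However, a blossom is only needed if some route enters it along a branch and also leaves it along a branch. The next proof shows that a simple route does this in at most one blossom of $u$.

**Lemma 5 (Solution Normalization 1).** *If a solution for $G$ is not tidy, then $G$ has a solution with fewer nodes.*

*Proof.* Let $u$ be a vertex with more than $m$ blossoms. A *visit* of a simple route $P$ to a component of $D_u$ is a maximal subpath of $P$ inside that component. A blossom contains no vertex, so each visit to a blossom is preceded and followed by an edge of $P$. We call such a visit a *turn* if both of these edges are branches.

*Claim. A simple route has at most one turn in the blossoms of $u$.*

Follow $P$ from a turn, in either direction. It leaves the blossom along a branch. Whenever $P$ leaves a component of $D_u$ along a branch, it reaches either a vertex, where it ends, or a node of $A_u$. In the second case it continues along a switch to the base of a component that does not contain $u$. This is the only switch with exactly one end in that component, so $P$ again leaves along a branch. By induction, every further visit in this direction begins with a switch and is not a turn. This proves the claim.

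Now fix a simple route $P_e$ for each $e\in E$. By the claim, $u$ has a blossom $X$ in which none of these $m$ routes has a turn. Let $b$ be its base. Contract $X$ into $b$ and delete all resulting loops. Since $X$ is connected, the result is a plane multigraph. The switches inside $X$ disappear, and $b$ keeps its stem. We thus obtain a track $N'$ with fewer nodes.

*No edge is lost.* Every visit of $P_e$ to $X$ is preceded or followed by the stem. So $P_e$ visits $X$ at most once, and it then uses the stem at one end of the visit and a branch at the other. It becomes a simple route of $N'$.

*No edge is gained.* Let $P'$ be a simple route of $N'$. If it avoids $b$, it is a simple route of $N$. Otherwise it uses the stem and one branch at $b$. In $N$, this branch ends at some node $x\in X$. Insert the alternating path of even length from $b$ to $x$ given by Proposition 1(3). If this path is non-trivial, it starts with a branch and ends with a switch. We therefore obtain a simple route of $N$ with the same ends as $P'$. ∎

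Applying Lemma 5 exhaustively gives the following.

**Corollary 6.** *Every confluent graph has a tidy solution. The core of such a solution has at most $nm$ switches.*

### 4.2 Blueprints and Realizations

A tidy solution may still be arbitrarily large outside its core. To shrink that part, we pass to a description that records only which connections it offers.

A *blueprint* is a plane multigraph, possibly with loops. Its nodes are the vertices of $G$ together with *junctions* of three kinds.

- At a *core switch*, the edge ends are divided into two opposite sides. Each side is consecutive in the cyclic order around the node.
- At a *roundabout*, the edge ends are divided into two opposite sides, which may interleave arbitrarily.
- At a *turntable*, all edge ends form a single side, which is opposite to itself.

Roundabouts and turntables are called *hubs*. They play a role similar to the traffic circles of [4]. We write $\bar x$ for the side opposite to a side $x$.

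A *route of a blueprint* is a walk between two distinct vertices, with no vertex in its interior, that satisfies two conditions:

- It leaves each junction on the side opposite to the one on which it arrived.
- It passes each core switch at most once.

Hubs and edges may be used any number of times. At a turntable, a route may leave along the edge on which it arrived. A blueprint is *valid* if the pairs joined by its routes are exactly the edges of $G$.

Take a tidy solution and contract each switch to a junction. Make the switches of the core into core switches and all others into roundabouts. Every simple route becomes a route of this blueprint. By Lemma 4, every route of the blueprint joins adjacent vertices. With Corollary 6 we obtain the following.

**Proposition 7.** *Every confluent graph has a valid blueprint with at most $nm$ core switches.*

The *transit digraph* $\mathcal D$ of a blueprint has the sides of the hubs as its nodes. An edge between hubs, with ends on the sides $x$ and $y$, gives the two arcs $(x,\bar y)$ and $(y,\bar x)$.

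If we record each passage through a hub by the side on which the route leaves, then the parts of routes that run through hubs are directed walks in $\mathcal D$. Reversing such a part replaces each arc $(x,y)$ by its *mirror* $(\bar y,\bar x)$. In particular, if $S$ is a strongly connected component of $\mathcal D$, then so is $\bar S=\{\bar x: x\in S\}$.

**Lemma 8 (Solution Normalization 2).** *If the transit digraph of a valid blueprint has a directed cycle, then there is a valid blueprint with the same core switches and fewer edges.*

*Proof.* Let $S$ be the strongly connected component that contains the cycle, which may be a loop. Let $E_S$ be the non-empty set of edges that give an arc inside $S$. These edges form a connected subgraph on the hubs that have a side in $S$.

Contract this subgraph into a single hub $h$, deleting those edges of $E_S$ that are or become loops. Keep all other edges. The result is plane. There are two cases.

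- If $S=\bar S$, make $h$ a turntable.
- Otherwise $S\cap\bar S=\emptyset$. Make $h$ a roundabout. One side consists of the remaining edge ends on the sides in $S$, and the other of those on the sides in $\bar S$.

Consider a route of the old blueprint. A maximal part of it that uses only edges of $E_S$ corresponds to a directed walk inside $S$ or inside $\bar S$. So it arrives on a side in $\bar S$ and leaves on a side in $S$, or vice versa. The same holds for a single passage through one of the contracted hubs. In both cases we get a legal passage through $h$, so the route survives.

Conversely, consider a passage through $h$ in the new blueprint. In terms of the old sides, it arrives on some side $y$ and leaves on some side $x$, where $\bar y$ and $x$ both lie in $S$ or both lie in $\bar S$. Hence $\mathcal D$ has a directed walk from $\bar y$ to $x$. This walk replaces the passage and uses no core switch. Both blueprints therefore join the same pairs of vertices. ∎

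Once $\mathcal D$ is acyclic, we can cut routes into directed paths of an ordinary acyclic graph. We orient the hubs as in the 2-SAT algorithm of Aspvall, Plass and Tarjan [1]. We then use the standard fact that two unique shortest paths overlap in a single subpath; see, e.g., [3].

**Lemma 9 (Solution Normalization 3).** *Suppose that $G$ has a valid blueprint with $k$ core switches and an acyclic transit digraph. Let $p=2m(k+1)$. Then $G$ has a valid blueprint with at most $k$ core switches and at most $p(p+1)$ hubs.*

*Proof.* Fix a topological order $\prec$ of $\mathcal D$. Call a side $x$ *early* if $x\prec\bar x$, *late* if $\bar x\prec x$, and *neutral* if $x=\bar x$.

Let $(x,y)$ be an arc whose tail $x$ is not early. Using the mirror arc, we get
$$\bar y\prec\bar x\preceq x\prec y,$$
so $y$ is late. Consequently, every directed path in $\mathcal D$ consists of some early sides, then at most one neutral side, and then some late sides.

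Let $\mathcal D^+$ be the subgraph of $\mathcal D$ induced by the sides that are not early. It has exactly one node per hub. The head of each of its arcs is late, so the mirror of such an arc is not in $\mathcal D^+$. We may thus view $\mathcal D^+$ as an acyclic orientation of a subgraph of the blueprint, in which no arc enters a turntable. Give the $i$-th arc of $\mathcal D^+$ the weight $2^i$. Then lightest directed paths are unique.

Choose a route for each edge of $G$ and cut it at its core switches. This gives at most $m(k+1)$ pieces whose inner nodes are hubs. By the previous two paragraphs, each piece consists of the following parts, some of which may be missing:

1. a first edge;
2. a directed path of $\mathcal D^+$, traversed backwards;
3. a connecting edge;
4. a directed path of $\mathcal D^+$, traversed forwards;
5. a last edge.

The two directed paths may consist of a single hub. If the piece contains a turntable, both paths start there and part 3 is missing. In all cases, every hub incident to an edge of part 1, 3 or 5 is an end of one of the two paths.

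Replace each of these at most $p$ directed paths by the lightest directed path of $\mathcal D^+$ with the same ends. The results are still routes, since they leave and enter the end hubs on the same sides and pass the same core switches as before. Delete all edges and junctions that lie on none of the $m$ new routes. Deletion creates no routes, so the blueprint remains valid.

Suppose that two of the lightest paths share two hubs. By acyclicity they visit these hubs in the same order, and by uniqueness they coincide between them. So the intersection of any two of the paths is empty or a single subpath. Mark the ends of all paths and the ends of all these common subpaths. This marks at most $2p+2\binom p2=p(p+1)$ hubs.

An unmarked hub is an inner node of some path, and all paths through it use the same two edges there. It is incident to no other edge. It is therefore a roundabout with exactly one edge on each side. Replace the hub and its two edges by a single edge, which does not change the pairs joined by routes. After doing this for all unmarked hubs, only marked hubs remain. ∎

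It remains to return from blueprints to drawings. We give each edge of $G$ its own curve and force these curves through a common switch only in the core.

**Lemma 10.** *If $G$ has a valid blueprint with $k$ core switches and $h$ hubs, then it has a solution with at most $k+2m^2h$ switches.*

*Proof.* For each $e\in E$, choose a shortest route $R_e$ of the blueprint between the endpoints of $e$. It does not leave a hub twice on the same side, since the part in between could be cut out. So it passes each turntable at most once and each roundabout at most twice.

Thicken the nodes of the blueprint into disks and its edges into bands. For every traversal of an edge by some $R_e$, draw a *wire* along the corresponding band, and keep all wires disjoint. Inside the disks, connect the wires as follows.

- At a vertex, join all wires to the vertex.
- At a core switch, join all wires to a single switch with the same two sides. This is planar because the sides are consecutive.
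- At a hub, treat each $R_e$ separately. It has zero, two or four wire ends on the boundary of the disk. If it has two, join them by a straight chord. If it has four, the hub is a roundabout and there are two ends on each side. There are then two ways to pair ends of opposite sides, and at most one of them gives crossing chords. Use a non-crossing one.

For $e=uv$, the wires and chords of $R_e$ now form a curve from $u$ to $v$, possibly together with some closed curves, which we discard. The curve from $u$ to $v$ does not intersect itself.

Perturb the wire ends so that no three chords meet in a point. In each roundabout, direct all chords from one fixed side to the opposite side. In each turntable, direct the chords arbitrarily. Turn each crossing of two chords into a switch, with the two incoming ends on one side and the two outgoing ends on the other. Both sides are consecutive, so this yields a track. Each hub contains at most $2m$ chords and hence fewer than $2m^2$ switches.

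Going straight through a crossing leads from one side of the new switch to the other. So the curve for $e$ is a simple route of the track.

Conversely, consider any simple route of the track. Inside the disk of a roundabout, it follows chord pieces either all forwards or all backwards. It therefore enters and leaves the disk on opposite sides. Inside a turntable there is nothing to check, and each core switch is passed at most once. So the route projects to a route of the blueprint, and its ends are adjacent in $G$. ∎

We can now prove the main result.

**Theorem 11.** *Every confluent graph with $n$ vertices and $m$ edges has a confluent drawing with $O(n^2m^6)$ switches. Confluency is in NP.*

*Proof.* By Proposition 7, there is a valid blueprint with $k\le nm$ core switches. Applying Lemma 8 exhaustively makes its transit digraph acyclic. Lemma 9 then gives a valid blueprint with $O(n^2m^4)$ hubs. By Lemma 10, there is a solution $(N,M)$ with $O(n^2m^6)$ switches.

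Delete loops, repeated branches and branches parallel to a switch. This does not change the pairs joined by simple routes, and it makes $N$ a simple planar graph of polynomial size. We use $(N,M)$ as the certificate.

To verify it, test that $N$ is planar and that $M$ is a matching covering exactly $V(N)\setminus V$. A simple route between $u$ and $v$ is an $M$-augmenting path in $N-(V\setminus\{u,v\})$. Its existence can be tested in polynomial time [5]. Accept if the pairs with such a path are exactly the edges of $G$. ∎

A confluent drawing is *outerconfluent* [11] if it lies in a closed disk whose boundary meets the drawing exactly in the vertices.

**Corollary 12.** *Deciding whether a graph has an outerconfluent drawing is in NP, with or without a prescribed cyclic order of the vertices.*

*Proof.* Each step of Section 4 deletes or subdivides edges, suppresses nodes of degree 2, contracts a connected subgraph disjoint from $V$, or redraws the graph in a thin neighborhood of itself. All of this can be done inside the disk without moving the vertices. So the bound of Theorem 11 holds for outerconfluent drawings with a given cyclic order. We add the embedding to the certificate. ∎

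**Corollary 13.** *Confluency is fixed-parameter tractable with respect to the vertex cover number.*

*Proof.* Let $v$ and $v'$ be non-adjacent vertices with the same neighborhood. We claim that $G$ is confluent if and only if $G-v'$ is.

Deleting $v'$ from a solution for $G$ gives a solution for $G-v'$. Conversely, take a solution for $G-v'$. Turn the node $v$ into one end of a new switch, and attach two new nodes $v$ and $v'$ by branches to its other end. The simple routes that ended at the old node $v$ now extend to both $v$ and $v'$, and no other simple routes arise.

Suppose that $G$ has a vertex cover of size $c$. Removing such vertices $v'$ exhaustively takes polynomial time and leaves at most $c+2^c$ vertices. By Theorem 11, we can decide the remaining instance by enumerating all certificates. ∎

## 5 Conclusion

We have shown that confluent graphs have drawings with polynomially many switches, so they can be recognized in NP. This answers the question left open by Hui et al. [11]. It holds even though confluent graphs form a strictly larger class than strongly confluent graphs. After normalization, at most $nm$ switches enforce the ban on self-intersections, and the rest of a drawing can be compressed as if there were no such ban.

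The main remaining question is whether Confluency is NP-hard. We made no attempt to optimize the bound $O(n^2m^6)$, and the true worst-case number of switches is open.

Our argument also views a drawing as a planar graph that reproduces which pairs of terminals can be matched. It would be interesting to see whether it gives explicit size bounds for the planar matching-mimicking networks of Eppstein and Vazirani [6], which must do this for all sets of terminals. For the related problem of preserving cuts without planarity, Kratsch and Wahlström [13] likewise keep a small set of vertices and lift the capacity restriction on all others.
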